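# Elastic Graphs and Manifolds near the Global Energy Minimum

Claude

*Autonomous unpublished manuscript*

## Abstract

An elastic net approximates a principal manifold by a graph of springs fitted to a cloud of points. The algorithms in use find only a local minimum of its energy. We give a randomized algorithm that comes within a factor $1+\varepsilon$ of the global minimum, for every connected net and every dataset. It solves linear systems of the same form as the usual algorithm, and its cost is linear in the number of points and in their dimension. The exponential part of the cost is governed by an explicit measure $\kappa$ of the softness of the net. For curves, trees, and grids of dimension at most three with bending, this part does not grow when the net is refined. The method also finds a near-optimal principal tree among all topologies when the energy has no bending term. Under the Exponential Time Hypothesis, the powers of the elasticity coefficients in the exponent are optimal.

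## 1. Introduction

Hastie and Stuetzle [1] defined principal curves by a self-consistency condition. Later definitions are variational: one minimizes the mean squared distance to the data under a bound on length [2] or with a smoothness penalty [3]. The statistical guarantees of these works concern global minimizers, whereas their fitting algorithms are local.

Gorban and Zinovyev [4] represented the manifold by a graph with quadratic stretching and bending energies. Their *splitting algorithm* alternately assigns points to the closest nodes and solves a sparse linear system. One kernel thus serves all dimensions and topologies. The approach was extended to trees and cubic complexes [5] and underlies ElPiGraph [6]. It guarantees a local minimum only. Global minimization is raised as a problem in [5, 7], where the available remedies, such as gradual softening, are described as heuristics. We know of no later approximation guarantee.

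Much more is known when all springs are removed and the problem becomes $k$-means. A $(1+\varepsilon)$-approximation can then be found in time linear in the data and exponential in about $k/\varepsilon$ [8, 9, 10], also under constraints on the clusters [11]. This exponent is essentially optimal under standard or related complexity assumptions [12, 13]. For an elastic net, however, $k$ is the number of nodes $p$, which is a discretization parameter and may be in the thousands. An exponent of order $p/\varepsilon$ would make refinement of the grid impossible.

In this paper the exponent is about $\kappa/\varepsilon$, where $\kappa\le p$ counts the degrees of freedom that the springs leave to the data. For a polyline with stretching coefficient $\lambda_0$ we have $\kappa=O(\lambda_0^{-1/2})$ at every resolution.

Three known ideas are used. Points are drawn in proportion to their squared distance from the current approximation, as in $k$-means++ [14]. The labels of the drawn points are guessed, as in [8, 10, 11]. The analysis follows the increments of a least-squares minimum and a log-determinant, as in online ridge regression [15, 16]. The new step joins them. Each drawn point is tied to the net by a spring that stores at least the whole current approximation error. The growth of the least-squares minimum then bounds the true energy, and no uniform approximation of the dataset by the sample is needed.

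## 2. Outline of the method

Let the points $x_1,\dots,x_n\in\mathbb R^m$ have positive weights $w_i$ with $\sum_i w_i=1$. A placement of a net with $p\ge2$ nodes is a $p\times m$ matrix $Y$ with rows $y_j$. Write $\|Y\|_A^2=\operatorname{tr}(Y^TAY)$. The energy of [4] is

$$
U(Y)=D(Y)+\|Y\|_Q^2,\qquad D(Y)=\sum_i w_i\min_j\|x_i-y_j\|^2, \tag{1}
$$

$$
\|Y\|_Q^2=\sum_{\text{edges}}\lambda_{jk}\|y_j-y_k\|^2+\sum_{\text{ribs}}\mu_{jkl}\|y_j-2y_k+y_l\|^2 .
$$

The graph is connected, $\lambda_{jk}>0$ and $\mu_{jkl}\ge0$. For the general theorem we need only that the stiffness matrix $Q$ is positive semidefinite with kernel spanned by the all-ones vector $\mathbf 1$. The star energies of [5, 6] are therefore allowed too. The minimum $U^*$ is attained, because $U$ is the least of finitely many nonnegative quadratic functions.

Let $0=\theta_1<\theta_2\le\dots\le\theta_p$ be the eigenvalues of $Q$, and put

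$$
M=Q+\frac1pI,\qquad \kappa=\max_j\,(M^{-1})_{jj},\qquad \sigma=1+\frac1{p\theta_2}. \tag{2}
$$

We call $\kappa$ the *softness*. It is the largest displacement of a node under a unit force when every node is held by a spring of modulus $1/p$. It is a relative of the effective dimension in kernel regression [17]. Since $\mathbf 1\mathbf 1^T\preceq M^{-1}\preceq pI$, we have $1\le\kappa\le p$. The number $\sigma$ will enter only through its logarithm.

The *resistance* between two nodes is

$$
\rho(j,k)=(e_j-e_k)^TQ^+(e_j-e_k),
$$

where $Q^+$ is the pseudoinverse and $e_j$ are the coordinate vectors.

Fix $0<\varepsilon\le1$ and put $\eta=\varepsilon/5$. A set $Z$ of nodes is *admissible* if every node has resistance at most $\eta^2$ to some node of $Z$. The set of all nodes is always admissible. Put $N=|Z|$ and

$$
\delta_i(Y)=\min_{j\in Z}\|x_i-y_j\|,\qquad D_Z(Y)=\sum_iw_i\delta_i(Y)^2,\qquad U_Z(Y)=D_Z(Y)+\|Y\|_Q^2 .
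$$

Clearly $U\le U_Z$. Let $T$ be the least positive integer with

$$
\eta T\ge12\kappa\,\bigl(2+\ln(\sigma T)\bigr). \tag{3}
$$

Then $T=O\bigl(\kappa\varepsilon^{-1}\ln(2\kappa\sigma/\varepsilon)\bigr)$. Upper bounds for $\kappa$ and $\sigma$ may be used in (3).

The algorithm adds springs one at a time. Spring number $s$ ties the point $x_{i_s}$ to the node $j_s$ and has weight $\omega_s$. With $t$ springs in place, let $Y_t$ minimize

$$
F_t(Y)=t\|Y\|_Q^2+\sum_{s<t}\omega_s\|x_{i_s}-y_{j_s}\|^2 . \tag{4}
$$

This is the linear system of the splitting algorithm for a weighted sample of $t$ points. The steps are as follows.

1. Draw $i_0$ with probabilities $w_i$. Set $\omega_0=1$ and $t=1$.
2. Branch over all choices of $j_{t-1}\in Z$. In each branch compute $Y_t$ and record $U_Z(Y_t)$.
3. If $t<T$, draw $i_t$ with probabilities $w_i\delta_i(Y_t)^2/D_Z(Y_t)$ and set $\omega_t=D_Z(Y_t)/\delta_{i_t}(Y_t)^2$. If $D_Z(Y_t)=0$, draw with probabilities $w_i$ and set $\omega_t=1$ instead. Increase $t$ and return to step 2.
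4. Run steps 1–3 independently $\lceil4/\eta\rceil$ times. Output the placement with the least recorded value.

**Theorem 1.** *For every connected elastic net, every admissible $Z$ and every dataset, the output satisfies $U(Y)\le(1+\varepsilon)U^*$ with probability at least $1/2$. The number of arithmetic operations is*

$$
O\bigl(p^3+p^2m+T^2N^{T+3}\,nm\bigr).
$$

Repetition makes the failure probability exponentially small. The accuracy is proved in Sections 3 and 4, and the operations are counted in Section 8.

## 3. Optimization strategy

Fix a global minimizer $Y^*$ and put $u=U_Z(Y^*)$. If $u=0$, all data points coincide and $Y_1$ is optimal, so assume $u>0$.

Let $a(i)$ be a node of $Z$ closest to $x_i$ in the placement $Y^*$. Every run contains the branch in which $j_s=a(i_s)$ for all $s$. We follow this branch and, for the analysis only, extend it by one more spring, numbered $T$.

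The choice of weights in step 3 has two consequences. First, for every outcome of the draw,

$$
\omega_t\|x_{i_t}-(Y_t)_{j_t}\|^2\ge D_Z(Y_t)\qquad(t\ge1). \tag{5}
$$

Second, for every function $\psi\ge0$ and all $t\geq 0$,

$$
\mathbb E\bigl[\omega_t\psi(i_t)\mid\text{earlier draws}\bigr]\le\sum_iw_i\psi(i). \tag{6}
$$

Indeed, $\omega_t$ is $w_{i_t}$ divided by the probability of drawing $i_t$. The inequality allows for points that have probability zero.

Let us denote

$$
A_t=\sum_{s<t}\omega_se_{j_s}e_{j_s}^T,\qquad H_t=tQ+A_t,\qquad V_t=\min F_t,\qquad b_t=\omega_t(H_t^{-1})_{j_tj_t}.
$$

The matrix $H_t$ is positive definite because $\omega_0=1$ and $\ker Q$ is spanned by $\mathbf 1$. Thus $F_t(Y)=V_t+\|Y-Y_t\|_{H_t}^2$. Also $V_1=0$.

The first lemma says that a poor placement forces the minimum of (4) to grow. It is an inequality form of the ridge regression identity [16], combined with (5).

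**Lemma 1.** *For $1\le t\le T$,*

$$
V_{t+1}-V_t\ge\frac{U_Z(Y_t)}{1+1/t+b_t}.
$$

*Proof.* Put

$$
G(Y)=F_{t+1}(Y)-F_t(Y)=\|Y\|_Q^2+\omega_t\|x_{i_t}-y_{j_t}\|^2 .
$$

By (5), $G(Y_t)\ge U_Z(Y_t)$. Take any $Y$ and put $W=Y-Y_t$. We have $H_t\succeq tQ$, and the Cauchy–Schwarz inequality gives $\|W_j\|^2\le(H_t^{-1})_{jj}\|W\|_{H_t}^2$. Hence

$$
\|W\|_Q^2+\omega_t\|W_{j_t}\|^2\le\beta\|W\|_{H_t}^2,\qquad\beta=1/t+b_t .
$$

The function $\sqrt G$ is the Euclidean norm of an affine function of $Y$. The triangle and Cauchy–Schwarz inequalities therefore give

$$
G(Y_t)\le\Bigl(\sqrt{G(Y)}+\sqrt\beta\,\|W\|_{H_t}\Bigr)^2\le(1+\beta)\bigl(G(Y)+\|W\|_{H_t}^2\bigr).
$$

The last factor equals $F_{t+1}(Y)-V_t$. Take $Y=Y_{t+1}$. ∎

Next we show that the denominators are close to one for most $t$. Put

$$
S=\sum_{t=1}^T\Bigl(\frac1t+\ln(1+b_t)\Bigr).
$$

For $b\geq0$ we have $1/(1+1/t+b)\ge1-1/t-\ln(1+b)$, so

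$$
\sum_{t=1}^T\frac1{1+1/t+b_t}\ge T-S. \tag{7}
$$

**Lemma 2.** $\ \mathbb ES\le\kappa(5+\ln\sigma+3\ln T)$.

*Proof.* For a nonzero diagonal matrix $A\succeq0$ define

$$
f(A)=\ln\det(Q+A),\qquad\varphi(A)=\operatorname{tr}\bigl(A(Q+A)^{-1}\bigr).
$$

Monotonicity and concavity of $\ln\det$ give

$$
f(A)\le\ln\det(M+A)\le\ln\det M+\kappa\operatorname{tr}A. \tag{8}
$$

The function $\varphi(A)=p-\operatorname{tr}(Q(Q+A)^{-1})$ increases with $A$. Hence

$$
\varphi(A)\le\varphi(A+I/p)\le\operatorname{tr}\bigl((A+I/p)M^{-1}\bigr)\le\kappa(1+\operatorname{tr}A). \tag{9}
$$

Put $\bar A_t=A_t/t$. By (6) with $\psi=1$, we have $\mathbb E\operatorname{tr}\bar A_t\le1$.

The determinant formula for a rank-one update gives $\ln(1+b_t)=f(A_{t+1}/t)-f(\bar A_t)$. Since $A_{t+1}/t=(1+1/t)\bar A_{t+1}$, concavity gives

$$
f(A_{t+1}/t)\le f(\bar A_{t+1})+\varphi(\bar A_{t+1})/t .
$$

Summing over $t$ and using (8) and (9), we obtain

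$$
\mathbb E\sum_{t=1}^T\ln(1+b_t)\le\ln\det M-\mathbb Ef(A_1)+\kappa+2\kappa\sum_{t=1}^T\frac1t. \tag{10}
$$

The adjugate of $Q$ is $\theta_2\cdots\theta_p\,\mathbf 1\mathbf 1^T/p$. So $\det(Q+A_1)=\theta_2\cdots\theta_p/p$, whichever node carries the first spring. With $z_k=1/(p\theta_k)$ it follows that

$$
\ln\det M-f(A_1)=\sum_{k\ge2}\ln(1+z_k)\le(1+\ln\sigma)\sum_{k\ge2}\frac{z_k}{1+z_k}\le(1+\ln\sigma)\kappa .
$$

The first inequality uses $\ln(1+z)\le\frac z{1+z}\bigl(1+\ln(1+z)\bigr)$ and $1+z_k\le\sigma$. The second uses $\sum_{k\ge2}z_k/(1+z_k)\le p^{-1}\operatorname{tr}M^{-1}$.

Insert this in (10) and add $\sum_t1/t$. The lemma follows from $\kappa\ge1$ and $\sum_t1/t\le1+\ln T$. ∎

**Lemma 3.** *With probability at least $\eta/4$, some $t\le T$ has $U_Z(Y_t)\le(1+\eta)u$.*

*Proof.* Apply (6) with $\psi(i)=\|x_i-y^*_{a(i)}\|^2$. This gives

$$
\mathbb EV_{T+1}\le\mathbb EF_{T+1}(Y^*)\le(T+1)u .
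$$

By Lemma 2 and (3), the nonnegative variable $X=V_{T+1}/u+(1+\eta)S$ satisfies

$$
\mathbb EX\le T+1+2\kappa(5+\ln\sigma+3\ln T)\le(1+\eta/2)T .
$$

Suppose that $U_Z(Y_t)>(1+\eta)u$ for all $t\le T$. Then Lemma 1 and (7) give $V_{T+1}\ge(1+\eta)u(T-S)$, that is, $X\ge(1+\eta)T$. By Markov's inequality this has probability at most $(1+\eta/2)/(1+\eta)\le1-\eta/4$. ∎

## 4. Projecting

It remains to compare projection onto $Z$ with projection onto all nodes. The Cauchy–Schwarz inequality, applied to each coordinate, gives

$$
\|y_j-y_k\|^2\le\rho(j,k)\|Y\|_Q^2 .
$$

In any placement, therefore, every node lies within distance $\eta\|Y\|_Q$ of a node of $Z$. By Minkowski's inequality, $\sqrt{D_Z(Y)}\le\sqrt{D(Y)}+\eta\|Y\|_Q$. Since $2\sqrt{D(Y)}\,\|Y\|_Q\le U(Y)$, we get

$$
U_Z(Y)\le(1+\eta+\eta^2)\,U(Y). \tag{11}
$$

At least one of the $\lceil4/\eta\rceil$ runs succeeds in the sense of Lemma 3, with probability at least $1-1/e$. In that event the output satisfies

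$$
U(Y)\le U_Z(Y)\le(1+\eta)(1+\eta+\eta^2)U^*\le(1+\varepsilon)U^* .
$$

This proves the accuracy claim of Theorem 1.

## 5. Examples

Let us apply the theorem to standard nets. A *cubic grid* has node set $\{1,\dots,q\}^d$, so that $p=q^d$. Its edges join neighbouring nodes, and its ribs are the collinear triples of consecutive nodes.

**Theorem 2.** *Let $0<\lambda_0,\mu_0\le1$. In each case below $\sigma\le2/\lambda_0$, and an admissible set of the stated size can be constructed.*

*(a) For any connected graph with edge moduli at least $\lambda_0p$ and arbitrary ribs,*

$$
\kappa\le4\lambda_0^{-1/2},\qquad N=O(\lambda_0^{-1}\varepsilon^{-2}).
$$

*(b) For a cubic grid with $d\le3$, edge moduli at least $\lambda_0q^{2-d}$ and rib moduli at least $\mu_0q^{4-d}$,*

$$
\kappa=O(\mu_0^{-d/4}),\qquad N\le\bigl(2/(\lambda_0\mu_0\varepsilon)\bigr)^{O(1)}.
$$

*(c) For a square grid with edge moduli at least $\lambda_0$ and arbitrary ribs,*

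$$
\kappa=O(\lambda_0^{-1}\ln p),\qquad N\le p.
$$

The proof is in the Appendix. Below, $\tilde O$ hides powers of logarithms of $1/\varepsilon$, $1/\lambda_0$ and $1/\mu_0$, but no dependence on $p$, $n$ or $m$.

Case (a) covers open and closed curves and branching graphs, with the scaling proposed in [4] for $d=1$. The total cost is

$$
O(p^3+p^2m)+2^{\tilde O(\lambda_0^{-1/2}/\varepsilon)}\,nm .
$$

Case (b) covers elastic rods, membranes and solids, at total cost

$$
O(p^3+p^2m)+2^{\tilde O(\mu_0^{-d/4}/\varepsilon)}\,nm .
$$

In both cases the resolution enters only the polynomial term.

The rib scaling in (b) is the usual finite-difference one. Second differences of a smooth embedding have order $q^{-2}$, so the exponent $4-d$ keeps the bending energy of order one. The exponent $2-d$ proposed in [4] lets this energy vanish under refinement. Case (c) covers that choice for $d=2$. There the cost is $p^{O(\log p\,\log\log p)}nm$ for fixed $\lambda_0$ and $\varepsilon$.

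## 6. Adaptive strategy for principal trees

The topology of a principal tree is usually chosen by greedy modification of the graph [5, 6]. For the stretching energy it can be optimized globally.

**Theorem 3.** *Let all edges have modulus $\lambda=\lambda_0p$, with $\lambda_0\le1$, and let there be no ribs. With probability at least $1/2$, one can find a tree on $p$ nodes and a placement whose energy is within a factor $1+\varepsilon$ of the minimum over all such trees and placements. The cost is*

$$
2^{\tilde O(\lambda_0^{-1/2}/\varepsilon)}(p^3+p^2m+nm).
$$

*Proof.* By Theorem 2(a), one value of $T$ serves all trees on $p$ nodes. We reduce an optimal tree to a member of a small explicit family.

1. *Pruning.* By Theorem 1, the optimal tree has a placement $Y$ within a factor $1+\varepsilon$ of the optimum that minimizes (4) for some $t\le T$. Consider the subtree spanned by the nodes that carry springs. The unique minimizer of (4) is constant on each branch hanging from this subtree, with the value at the point of attachment. Deleting these branches does not change the energy. What remains has at most $T$ leaves, so it consists of at most $2T$ paths between leaves and branching nodes. Choose an end of one of these paths as the root, or the only node if there are no paths.

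2. *Rounding.* Put $\ell=\max\{1,\lfloor\varepsilon^2\lambda/(2T)\rfloor\}$. Contract fewer than $\ell$ edges of each path so that its length becomes a multiple of $\ell$, possibly zero. Keep the root and the vectors of the remaining edges fixed. At most $\varepsilon^2\lambda$ edges are contracted, so by Cauchy–Schwarz each node moves by at most $\varepsilon\|Y\|_Q$. The elastic energy does not increase. As in (11), the total energy grows by a factor of at most $1+\varepsilon+\varepsilon^2$.

3. *Padding.* Restore the number of nodes to $p$ by attaching a path at the root. Place all its nodes at the root's position, which costs nothing.

The resulting tree is determined by a rooted tree with at most $2T$ edges and a multiple of $\ell$, at most $p$, for each edge. Since $p/\ell\le4T/(\varepsilon^2\lambda_0)$, the number of possibilities is at most

$$
4^{2T+1}(1+p/\ell)^{2T}=2^{\tilde O(\lambda_0^{-1/2}/\varepsilon)} .
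$$

Run the algorithm of Section 2 on each of them and keep the best result. The overall factor is $(1+\varepsilon)^2(1+\varepsilon+\varepsilon^2)\le1+11\varepsilon$. Replace $\varepsilon$ by $\varepsilon/11$. ∎

## 7. The price of softness

We now show that the exponents of Section 5 cannot be lowered. The Exponential Time Hypothesis (ETH) states that 3-SAT with $v$ variables cannot be solved in time $2^{o(v)}$. We take it to include randomized algorithms.

**Theorem 4.** *There is $\varepsilon_0>0$ such that approximating $U^*$ within a factor $1+\varepsilon_0$ is NP-hard for polylines. Under ETH, this factor cannot be achieved*

*(a) for polylines with edge modulus $\lambda_0p$ in time $2^{O(\lambda_0^{-\alpha})}\operatorname{poly}(n,m,p)$, for any $\alpha<1/2$, even if $p\ge\lambda_0^{-C}$ for an arbitrary fixed $C$;*

*(b) for the grids of Theorem 2(b) with $\lambda_0\ge\mu_0$ in time $2^{O(\mu_0^{-\alpha})}\operatorname{poly}(n,m,p)$, for any $\alpha<d/4$.*

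We use the following consequence of the quasi-linear PCP theorem [18] and the linear-size reductions of [19, 20]; see also [21]. There are constants $\Delta\geq3$ and $\gamma>0$ for which the two problems below, on graphs with $k$ vertices and degrees at most $\Delta$, are NP-hard. Under ETH neither can be solved in time $2^{O(k^\beta)}$ with $\beta<1$.

- **(H)** Distinguish graphs with a Hamiltonian path from graphs in which every ordering of the vertices has at least $\gamma k$ consecutive nonadjacent pairs.
- **(C)** Given $K$, distinguish graphs with a vertex cover of size at most $K$ from graphs in which every cover has size at least $(1+\gamma)K$.

*Proof of (a) and of NP-hardness.* Take an instance of (H) and embed it as in [22]. Each vertex $v$ becomes a $0/1$ vector $x_v$ of weight $1/k$. There is one coordinate per edge, equal to one at its two ends, and private coordinates bring each vector to exactly $\Delta$ ones. Adjacent vertices are then at distance $a=\sqrt{2\Delta-2}$, and all other pairs are at distance $b=\sqrt{2\Delta}$.

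Put $a'=a+\gamma(b-a)$ and fix a rational $c>0$ with $1+16c<a'/a$. Take a polyline without ribs such that $p-1$ is any positive multiple of $k-1$, and set

$$
\lambda=c(p-1)/(k-1)^2 .
$$

Then $\lambda_0=\lambda/p$ has order $k^{-2}$.

If a Hamiltonian path exists, follow it with equally spaced nodes. This gives $D=0$ and $U=ca^2$.

In the other case, take any placement and let $L$ be its length. Order the data points by the indices of their closest nodes. The path through the data in this order has length at least $(k-1)a'$. By the triangle inequality, it has length at most $L+2k\sqrt{D(Y)}$. Moreover,

$$
\|Y\|_Q^2\ge\lambda L^2/(p-1)=cL^2/(k-1)^2 .
$$

Hence

$$
a'\le4\sqrt{D(Y)}+\|Y\|_Q/\sqrt c\le\sqrt{(16+1/c)\,U(Y)} ,
$$

and so $U(Y)>caa'$. The two cases differ by the constant factor $a'/a$.

We may take $p$ to be as large a polynomial in $k$ as we wish. An algorithm as in (a) would therefore solve (H) in time $2^{O(k^{2\alpha})}\operatorname{poly}(k)$, contrary to ETH. ∎

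*Proof of (b).* This part is a perturbation of the $k$-means reduction of [23]. In that reduction the $n$ edges $uv$ of a triangle-free graph become the points $e_u+e_v$. The least sum of squared distances to $p$ centres is at most $n-p$ if there is a vertex cover of size $p$. It is at least $n-p+\Omega(\gamma'p)$ if every cover has size at least $(1+\gamma')p$.

Take an instance of (C). We may assume that $K$ lies between $1/\Delta$ times the number of edges and the number of edges, since otherwise the answer is immediate. Subdivide every edge twice. This removes triangles and raises the cover number by the original number of edges. Then add isolated edges until the threshold becomes $p=q^d$. The relative gap remains constant, $n=O(p)$, and $p=O(k)$.

With equal weights, $\min D\le1-p/n$ in the first case. In the second case $\min D\ge1-p/n+\gamma''$ for a constant $\gamma''>0$.

Choose $\lambda_0=cq^{-2}$ and $\mu_0=cq^{-4}$, so that all moduli equal $c/p$. Then $\|Q\|\le d(4+16)c/p\le60c/p$. Optimal centres can be taken to be means of data points, so $\|y_j\|^2\le2$. Therefore

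$$
\min D\le U^*\le\min D+120c .
$$

A small constant $c$ preserves the gap. Since $\mu_0^{-d/4}=O(k)$, an algorithm as in (b) contradicts ETH. ∎

## 8. Method implementation

All springs are attached to nodes of $Z$, so the other nodes can be eliminated once. Let $Q_Z$ be the Schur complement of $Q$ onto $Z$. Its quadratic form is the least elastic energy compatible with given positions of the nodes of $Z$. Computing $Q_Z$, together with the linear map that recovers the other positions, takes $O(p^3)$ operations.

The same bound covers the computation of $\kappa$ and of all resistances. One can use $1+p^{-1}\operatorname{tr}Q^+$ in place of $\sigma$. It lies between $\sigma$ and $2\kappa\sigma$, so the order of $T$ is unchanged.

Each placement $Y_t$ then requires one $N\times N$ system and one pass over the data, at cost $O(N^3+N^2m+Nnm)$. A run computes at most $TN^T$ placements, and there are $O(1/\varepsilon)=O(T)$ runs. Only the winning placement is extended to all nodes, at cost $O(p^2m)$. This completes the proof of Theorem 1.

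The branches are independent and can be processed in parallel. The output can be passed to the splitting algorithm, which never increases the energy and so preserves the guarantee.

## 9. Discussion

The local guarantee for elastic nets can be replaced by a global one without changing the energy or the linear-algebra kernel. The difficulty of the global problem is set by the softness of the net. For curves and for grids with bending, the resolution has only a polynomial effect, and Theorem 4 identifies the correct powers of the elasticity coefficients. For polylines the lower bound holds on fine nets as well, where $p$ is much larger than $\kappa$.

These are worst-case results, and no experiments are reported. With the constants in (3), exhaustive branching is too expensive for routine use. The lower bounds concern fixed accuracy, and part (b) of Theorem 4 uses grids with $p$ of order $\mu_0^{-d/4}$. Disconnected nets are not covered, nor is the choice of topology in the presence of ribs. It also remains open whether the quasi-polynomial cost in Theorem 2(c) can be made polynomial.

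## 10. Appendix. Estimating the softness

We prove Theorem 2. The quantities $\kappa$, $\sigma$ and $\rho$ do not increase when moduli are increased. We may therefore take all moduli equal to their stated lower bounds, denoted $\lambda$ and $\mu$. The letter $C$ denotes absolute constants.

**Two pointwise bounds.** Let $L$ be the unweighted Laplacian of a connected graph on $q$ nodes. Let $B$ be the matrix of the form $\sum_j(y_{j-1}-2y_j+y_{j+1})^2$ on a path with $q$ nodes. We claim that for $s>0$,

$$
\bigl((I+sL)^{-1}\bigr)_{jj}\le4\max\{q^{-1},s^{-1/2}\},\qquad
\bigl((I+sB)^{-1}\bigr)_{jj}\le36\max\{q^{-1},s^{-1/4}\}. \tag{12}
$$

Both are trivial for $s<1$. For $s\geq1$ we use $(A^{-1})_{jj}=\max_y y_j^2/(y^TAy)$.

For the first bound, choose a connected set of $r=\min\{q,\lfloor s^{1/2}\rfloor\}$ nodes containing $j$. Each node $k$ of this set satisfies $y_j^2\le2y_k^2+2r\,y^TLy$. Averaging over $k$ gives

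$$
y_j^2\le\frac2r\bigl(\|y\|^2+s\,y^TLy\bigr).
$$

For the second, choose an interval of $r=\min\{q,\lfloor s^{1/4}\rfloor\}$ nodes containing $j$. The case $r=1$ is trivial. Otherwise let $z$ be the affine function that agrees with $y$ at the first two nodes. Summing second differences twice gives $|y-z|\le\tau$ on the interval, where $\tau=r^{3/2}(y^TBy)^{1/2}$. An affine function on $r$ consecutive nodes satisfies

$$
\max z^2\le\Bigl(\frac1r+\frac{3(r-1)}{r(r+1)}\Bigr)\sum z^2\le\frac4r\sum z^2 .
$$

Hence $|y_j|\le2\|y\|/\sqrt r+3\tau$, and

$$
y_j^2\le\frac{18}r\bigl(\|y\|^2+s\,y^TBy\bigr).
$$

This proves (12).

**Case (a).** Here $M\succeq p^{-1}(I+\lambda_0p^2L)$, so (12) with $q=p$ gives $\kappa\le4\lambda_0^{-1/2}$.

A unit vector $y\perp\mathbf 1$ satisfies $|y_j|\le\max y-\min y\le(p\,y^TLy)^{1/2}$. Thus $y^TLy\ge p^{-2}$, which gives $p\theta_2\ge\lambda_0$.

Put $r=\lfloor\eta^2\lambda\rfloor$ and choose greedily a maximal set $Z$ with pairwise graph distances greater than $r$. Every node is within $r$ edges of $Z$, hence within resistance $r/\lambda\le\eta^2$. If $N\ge2$, the balls of radius $\lfloor r/2\rfloor$ about the nodes of $Z$ are disjoint, and each contains more than $\eta^2\lambda/2$ nodes. So $N\le2/(\eta^2\lambda_0)$.

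**Grids.** The matrix $Q$ is the Kronecker sum of $d$ copies of the path matrix $Q_1=\lambda L+\mu B$. Therefore $e^{-tQ}$ is the tensor power of $e^{-tQ_1}$. The second eigenvalue of the path Laplacian is $4\sin^2(\pi/2q)\ge4/q^2$, so $p\theta_2\ge4\lambda_0$ in both (b) and (c).

Put $h(t)=\max_j(e^{-tQ_1})_{jj}$. Then

$$
\kappa\le\int_0^\infty e^{-t/p}h(t)^d\,dt, \tag{13}
$$

and $h$ can be bounded by (12), because $e^{-tQ_1}\preceq(I+tQ_1)^{-1}$.

**Case (c).** We have $h(t)^2\le16/p+\min\{1,16/(\lambda_0t)\}$. Substitution in (13) gives $\kappa=O(\lambda_0^{-1}\ln p)$. Take $Z$ to be the set of all nodes.

**Case (b).** Now

$$
h(t)\le\frac{36}q\max\{1,(t\mu_0/p)^{-1/4}\}. \tag{14}
$$

Since $d<4$, substitution in (13) gives

$$
\kappa\le C\int_0^\infty e^{-v}\bigl(1+(v\mu_0)^{-d/4}\bigr)\,dv=O(\mu_0^{-d/4}).
$$

Let two nodes $j,k$ differ in one coordinate only, by at most $\xi q$, where $0<\xi\le1$. Let $\nu$ be the difference of the corresponding coordinate vectors on the path, and put $g(t)=\nu^Te^{-tQ_1}\nu$. Then

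$$
\rho(j,k)\le\int_0^\infty g(t)h(t)^{d-1}dt,\qquad g\le4h,\qquad\int_0^\infty g\,dt=\nu^TQ_1^+\nu\le\frac{\xi q}\lambda .
$$

Split the first integral at $t=\xi p/\mu_0$. Below this point use $g\le4h$ and (14). Above it use $h\le36\xi^{-1/4}/q$ and the bound on $\int g$. For $d\le3$ the result is

$$
\rho(j,k)\le C\bigl(\mu_0^{-1}\xi^{1-d/4}+\lambda_0^{-1}\xi^{1-(d-1)/4}\bigr)\le C(\lambda_0^{-1}+\mu_0^{-1})\,\xi^{1/4}.
$$

Cut each axis into blocks of at most $\lceil\xi q\rceil$ consecutive nodes, using at most $\lceil1/\xi\rceil$ blocks. Choose one node in each product of blocks. Since $\sqrt\rho$ is a metric, every node has resistance at most $d^2C(\lambda_0^{-1}+\mu_0^{-1})\xi^{1/4}$ to a chosen node. The chosen set is admissible when $\xi$ is a sufficiently small constant multiple of $(\lambda_0\mu_0\eta^2)^4$. Its size is at most $\lceil1/\xi\rceil^d$, as claimed. ∎
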